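\documentclass[reqno,11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Brnr}{\Br_{\mathrm{nr}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
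\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Quantum Polynomial Algebras with Irrational Centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Quantum polynomial algebra, graded Clifford algebra, center,
stable rationality, unramified Brauer group}

\thanks{{\it 2020 Mathematics Subject Classification}: 16E65, 16S38, 14E08, 14F22}

\begin{abstract}
We solve the rationality problem for centers of quantum polynomial algebras
in the negative. For every $n\geq 5$, we construct an $n$-dimensional quantum
polynomial algebra which is finite over its center and whose center is not
stably rational. For $n\geq 6$, it can be chosen to be Calabi-Yau. We also
decide when the function skew field of a $4$-dimensional Clifford quantum
polynomial algebra with finite point variety has a stably rational center.
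\end{abstract}

\maketitle

\section{Introduction}

We fix an algebraically closed base field $k$ of characteristic $0$. Quantum
polynomial algebras (Definition \ref{def.qpa}) are the homogeneous coordinate
rings of noncommutative projective spaces. When such an algebra $A$ is a
finite module over its center $Z(A)$, it determines an ordinary projective
variety $\Proj Z(A)$, and one wants to know how far this variety can be from a
projective space. It is always normal \cite{SZ}, but it may be singular, so it
is reasonable to make the comparison birationally.

\begin{question}\label{q.main}
Let $A$ be a quantum polynomial algebra which is finite over its center. Is
$\Proj Z(A)$ rational, or at least stably rational?
\end{question}

The familiar examples suggest a positive answer. The center of a skew
polynomial algebra is toric. Artin identified the center of a quantum
projective plane of this kind with $\PP^2$ \cite{Ar} (see also \cite{ST} for
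Sklyanin algebras). For a Clifford quantum polynomial algebra $S$ of any
dimension $n$, the computation of the center by Hu and Mori
\cite[Section 3.3]{HM} gives $\Proj Z(S)\cong\PP^{n-1}$. Question
\ref{q.main} is the counterpart, for these algebras, of the rationality problem
for centers of generic division algebras (see \cite{Be} for recent progress).
Skew group algebras of polynomial algebras may have irrational centers by the
work of Saltman \cite{Sa}, but they are neither connected nor domains. We know
of no source which formally poses Question \ref{q.main}, and of no earlier
counterexample in any dimension.

Our main result is an explicit counterexample. We write $[a,b]=ab-ba$.

\begin{theorem}[Theorem \ref{thm.main}]\label{thm.intro}
Let $\beta,\gamma\in k\setminus\{0,1,-1\}$, and let $A$ be the algebra generated
by $x_0,x_1,x_2,x_3,z$ in degree $1$ with the relations
\begin{equation}\label{eq.rel}
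\begin{gathered}
x_0^2=-x_1^2=x_2^2=-x_3^2,\qquad x_1x_3+x_3x_1=-\beta(x_0x_2+x_2x_0),\\
[x_2,x_3]=[x_0,x_1],\qquad [x_1,x_2]=-\gamma[x_0,x_3],\\
zx_0=x_0z,\qquad zx_1=x_1z,\qquad zx_2=-x_2z,\qquad zx_3=-x_3z.
\end{gathered}
\end{equation}
Then $A$ is a $5$-dimensional quantum polynomial algebra which is finite over
its center, and neither $\Spec Z(A)$ nor $\Proj Z(A)$ is stably rational.
\end{theorem}

Ore extensions then give examples in all higher dimensions.

\begin{corollary}[Corollary \ref{cor.alln}]
Question \ref{q.main} has a negative answer in every dimension $n\geq 5$. For
$n\geq 6$, it has a negative answer even for Calabi-Yau algebras.
\end{corollary}

The algebra $A$ is built from a $4$-dimensional Clifford quantum polynomial
algebra $S$, defined by a symmetric matrix $M$ of linear forms in
$y_0,\dots,y_3$. The center of the even part of $S$ is
$$
R=k[y_0,\dots,y_3,w]/(w^2-\det M),
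$$
the coordinate ring of a double cover of $\PP^3$ branched along a quartic
symmetroid. We show in Section 4.3 that $Z(A)=R^H[z^2]$ for an action of
$H=(\ZZ/2)^2$ on $R$. In Section 4.2, we show that the quaternion algebra
attached to this action is unramified and does not split. The use of such
classes to obstruct the rationality of fields of invariants is due to Saltman
\cite{Sa} and Bogomolov \cite{Bo} (see \cite{KT} for actions which are not
linear). To make the class unramified we have to take a special symmetroid. To
show that it does not split we need the following result, which we deduce from
the finite global dimension of $S$.

\begin{theorem}[Theorem \ref{thm.ufd}]
Let $S$ be a $4$-dimensional Clifford quantum polynomial algebra whose point
variety is finite. Then the center of the even part of $S$ is a unique
factorization domain.
\end{theorem}

Another commutative field attached to a quantum polynomial algebra is the
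center of its function skew field. For this field, rationality already fails in
dimension $4$.

\begin{theorem}[Theorem \ref{thm.ff}, Example \ref{ex.ff}]\label{thm.intro2}
Let $S$ be a $4$-dimensional Clifford quantum polynomial algebra with geometric
pair $(E,\sigma)$, where $E$ is finite. The center of the function skew field
of $S$ is rational if $\sigma$ has a fixed point, and it is not stably rational
otherwise. The latter case occurs.
\end{theorem}

For a general $S$, the double cover above is the threefold of Artin and Mumford
\cite{AM}, whose factoriality and irrationality are classical. Its relation to
sheaves of even Clifford algebras is studied in \cite{IK}. So the irrationality
in Theorem \ref{thm.intro2} is an adaptation of \cite{AM}, and what we add is a
criterion which requires no genericity. The class used for Theorem
\ref{thm.intro} is a different one: it splits over $\Frac R$, while the
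Artin-Mumford class does not. We do not settle Question \ref{q.main} in
dimension $4$.

\section{Preliminaries}

\subsection{Definitions and notations}

A graded algebra $A=\bigoplus_{i\geq 0}A_i$ is connected if $A_0=k$.

\begin{definition}\label{def.qpa}
An {\it $n$-dimensional quantum polynomial algebra} is a noetherian connected
graded algebra $A$ of global dimension $n$ with Hilbert series $(1-t)^{-n}$, such
that $\Ext^i_A(k,A)=0$ for $i\neq n$ and $\Ext_A^n(k,A)\cong k(n)$. It is
{\it Calabi-Yau} if its Nakayama automorphism is the identity.
\end{definition}

These algebras are Koszul \cite[Theorem 5.11]{Sm}, so they have $n$ generators of
degree $1$ and $\binom n2$ quadratic relations. Let $\phi$ be a graded
automorphism of a graded algebra $A$. The {\it Zhang twist} $A^\phi$ is the graded
vector space $A$ with the product $a*b=a\phi^d(b)$ for $a\in A_d$. The {\it Ore
extension} $A[z;\phi]$ is defined by $za=\phi(a)z$, and we put $\deg z=1$.

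\begin{lemma}[\cite{Z}, \cite{AST}]\label{lem.twist}
If $A$ is an $n$-dimensional quantum polynomial algebra, then $A^\phi$ and
$A[z;\phi]$ are quantum polynomial algebras of dimensions $n$ and $n+1$,
respectively.
\end{lemma}

For a noetherian graded domain $A$, let $Q_{\mathrm{gr}}(A)$ be the localization
at all nonzero homogeneous elements. We call $D(A):=Q_{\mathrm{gr}}(A)_0$ the
{\it function skew field} of $A$.

A finitely generated field $K$ over $k$ is {\it rational} if it is purely
transcendental, and {\it stably rational} if $K(t_1,\dots,t_m)$ is rational for
some $m$. We apply these terms to a variety through its function field. If
$Z\neq k$ is a finitely generated connected graded commutative domain, then
$\Frac Z$ is purely transcendental over the function field of $\Proj Z$. Hence
$\Spec Z$ is stably rational if and only if $\Proj Z$ is.

\subsection{Clifford algebras}

Let $F=(F_0,\dots,F_{n-1})$ be a sequence of symmetric $n\times n$ matrices over
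$k$, with rows and columns indexed by $0,\dots,n-1$. We put
$$
P:=k[y_0,\dots,y_{n-1}],\qquad M:=\sum_m y_mF_m,\qquad \delta:=\det M.
$$
The {\it graded Clifford algebra} of $F$ is
$$
C(F):=P\langle x_0,\dots,x_{n-1}\rangle/(x_ix_j+x_jx_i-2M_{ij}),
$$
where $P$ is central, $\deg x_i=1$ and $\deg y_m=2$. It is a free $P$-module on
the monomials $x_{i_1}\cdots x_{i_r}$ with $i_1<\dots<i_r$. We call $F$ {\it base
point free} if the $n$ quadratic forms $f_m(u)=u^tF_mu$ have no common zero in
$\PP^{n-1}$. We also put
$$
\Sigma_r:=\{\lambda\in\PP^{n-1}\mid \rank M(\lambda)\leq r\}.
$$

\begin{theorem}[{\cite{AL}, \cite{LeB}; see also \cite[Theorem 1.1]{HM}}]
\label{thm.reg}
If $F$ is base point free, then $C(F)$ is an $n$-dimensional quantum polynomial
algebra and a domain.
\end{theorem}

The algebras in this theorem are the {\it Clifford quantum polynomial algebras}.
For them $\delta\neq 0$. Indeed, a nonzero $v\in P^n$ with $Mv=0$ would give a
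nonzero element $\sum v_ix_i$ of square zero.

\begin{theorem}[{\cite[Section 4]{HM}}]\label{thm.points}
Let $F$ be base point free. The zero set in $\PP^{n-1}\times\PP^{n-1}$ of the
quadratic relations of $C(F)$ is the graph of an automorphism $\sigma$ of a closed
subset $E\subset\PP^{n-1}$, and $\sigma^2=\mathrm{id}$. There is a surjection
$E\to\Sigma_2$ whose fibers are the $\sigma$-orbits, and the preimage of $\Sigma_1$
is the set of fixed points of $\sigma$.
\end{theorem}

One calls $E$ the {\it point variety} and $(E,\sigma)$ the {\it geometric pair} of
$C(F)$.

From now on, $n=4$ and $S=C(F)$ with $F$ base point free. We write
$S=\Lambda\oplus\Lambda'$, where $\Lambda$ is the sum of the components of even
degree and $\Lambda'$ is the sum of those of odd degree. We put
$$
w:=\frac1{24}\sum_{\pi\in\mathfrak S_4}(\sgn\pi)\,
x_{\pi(0)}x_{\pi(1)}x_{\pi(2)}x_{\pi(3)},\qquad R:=P+Pw\subset\Lambda.
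$$
The next lemma is known (compare \cite[Section 3.3]{HM} and
\cite[Lemma 2.1]{Ru}). We recall the short argument.

\begin{lemma}\label{lem.vol}
\begin{enumerate}
\item We have $w^2=\delta$ and $R=P\oplus Pw$.
\item An element of $S$ commutes with every $x_i$ if and only if it lies in $P$. It
anticommutes with every $x_i$ if and only if it lies in $Pw$.
\item We have $Z(\Lambda)=R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over $\Frac P$, choose an orthogonal basis $e_0,\dots,e_3$ of the span of the
$x_i$, with transition matrix $g$. Since the definition of $w$ is alternating and
multilinear, $e_0e_1e_2e_3=(\det g)w$. The square of the left side is
$e_0^2e_1^2e_2^2e_3^2=(\det g)^2\delta$, so $w^2=\delta$.

Conjugation by $e_i$ multiplies the monomial $e_I$ by $(-1)^{|I\setminus\{i\}|}$.
This sign is independent of $i$ only for $I=\emptyset$, where it is $1$, and for
$I=\{0,1,2,3\}$, where it is $-1$. This proves (2) and (3) over $\Frac P$.
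Finally, $w-x_0x_1x_2x_3$ is a $P$-linear combination of shorter monomials. So $1$
and $w$ belong to a $P$-basis of $S$, and the assertions hold over $P$.
\end{proof}

Being a subring of $S$, the ring $R$ is a domain. We regard $\Lambda$ and
$\Lambda'$ as $R$-modules by right multiplication. Both are torsion-free of rank
$4$.

\subsection{Unramified Brauer groups}

Let $K$ be a finitely generated field over $k$. By a {\it valuation} of $K$, we
mean a normalized discrete valuation of rank one which is trivial on $k$. For
$a,b\in K^\times$, let $(a,b)\in\Br K$ be the class of the corresponding quaternion
algebra. It vanishes if and only if $X^2=aY^2+bZ^2$ has a nonzero solution in $K$.
The {\it residue} of $(a,b)$ at a valuation $v$ with residue field $\kappa$ is
$$
\partial_v(a,b)=\overline{a^{v(b)}b^{-v(a)}}\in\kappa^\times/\kappa^{\times2}.
$$
No sign is needed here because $-1$ is a square. The residue is trivial if $(a,b)$
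splits over the completion $K_v$. The {\it unramified Brauer group} $\Brnr(K)$
consists of the Brauer classes whose residue is trivial at every valuation.

\begin{theorem}[\cite{Sa}, \cite{CO}]\label{thm.brnr}
The natural map $\Brnr(K)\to\Brnr(K(t))$ is an isomorphism. In particular,
$\Brnr(K)=0$ if $K$ is stably rational.
\end{theorem}

\section{Clifford Quantum Polynomial Algebras of Dimension Four}

We keep the notation of Section 2.2. By Theorem \ref{thm.points}, the point
variety of $S$ is finite if and only if $\Sigma_2$ is finite.

\subsection{Factoriality}

\begin{lemma}\label{lem.sing}
The singular locus of the scheme $\{\delta=0\}\subset\PP^3$ is contained in
$\Sigma_2$. If $\Sigma_2$ is finite, then $R$ is normal, and $R_\fq$ is regular for
every prime $\fq$ of height at most $2$.
\end{lemma}

\begin{proof}
Suppose that $M(\lambda)$ has rank $3$, and let $u$ span its kernel. Then
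$\adj M(\lambda)=c\,uu^t$ with $c\neq0$, so
$$
\frac{\partial\delta}{\partial y_m}(\lambda)
=\tr\bigl(\adj M(\lambda)\,F_m\bigr)=c\,f_m(u).
$$
These numbers are not all zero because $F$ is base point free. This proves the
first assertion. If $\Sigma_2$ is finite, then the singular locus of the
$4$-dimensional affine hypersurface $w^2=\delta$ lies in a finite union of lines.
So $R$ is regular in codimension $2$, and it is normal by Serre's criterion.
\end{proof}

We need the following purity theorem. In characteristic $0$, it goes back to
Grothendieck.

\begin{theorem}[{\cite[Theorem 1.1.3]{CS}}]\label{thm.purity}
The Picard group of the punctured spectrum of a noetherian local complete
intersection ring of dimension at least $3$ is torsion-free.
\end{theorem}

\begin{theorem}\label{thm.ufd}
If the point variety of $S$ is finite, then $R=Z(\Lambda)$ is a unique
factorization domain.
\end{theorem}

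\begin{proof}
The ring $R$ is a normal graded domain by Lemma \ref{lem.sing}. So $\Cl(R)$ is
generated by the classes of the homogeneous primes of height one
\cite[Proposition 10.2]{Fo}. Let $\fp$ be such a prime. We show that $\fp$ is
principal.

Every finitely generated $R$-module $N$ has a divisor class $c(N)\in\Cl(R)$
\cite[VII, \S4.7]{Bou}. It is additive on short exact sequences. We normalize its
sign so that, for a torsion module $N$,
$$
c(N)=\sum_{\operatorname{ht}\fq=1}\operatorname{length}(N_\fq)\,[\fq].
$$

We first check that $c(\Lambda)=c(\Lambda')$. By Lemma \ref{lem.sing} and Bertini's
theorem, there is a linear form $\ell$ in $y_0,\dots,y_3$ such that $\ell=\delta=0$
is a smooth plane quartic. Then $\delta$ is not a square in $P/(\ell)$, so $\ell R$
is a prime ideal. We have
$$
\Bigl(\sum_i u_ix_i\Bigr)^2=\sum_m f_m(u)y_m.
$$
The homogeneous map $(f_0,\dots,f_3):k^4\to k^4$ vanishes only at the origin, so it
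is finite and surjective. Hence $\ell=x^2$ for some $x\in S_1$. Left multiplication
by $x$ is an injective $R$-linear map $\Lambda\to\Lambda'$. Its cokernel is killed
by $\ell$, because $b\ell=x(xb)$ for $b\in\Lambda'$. Therefore
$c(\Lambda')-c(\Lambda)$ is a multiple of $[\ell R]=0$.

Next we show that $4[\fp]=0$. By Theorem \ref{thm.reg}, the graded right
$S$-module $S/\fp S$ has a finite resolution by graded free modules of finite ranks
$b_0,b_1,\dots$. Taking the components of even degree gives a finite resolution of
the $R$-module $\Lambda/\fp\Lambda$. Its $i$-th term is a direct sum of $b_i$
modules, each isomorphic to $\Lambda$ or $\Lambda'$. Comparing ranks over $R$ gives
$\sum(-1)^ib_i=0$, and hence
$$
c(\Lambda/\fp\Lambda)=\sum_i(-1)^ib_i\,c(\Lambda)=0.
$$
On the other hand, $\Lambda/\fp\Lambda$ is killed by $\fp$, and $\Lambda_\fp$ is free
of rank $4$ over the discrete valuation ring $R_\fp$. So
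$c(\Lambda/\fp\Lambda)=4[\fp]$.

Suppose that the reflexive module $\fp$ is not locally free, and let $\fq$ be a
prime which is minimal among those where $\fp R_\fq$ is not free. Then
$\operatorname{ht}\fq\geq3$ by Lemma \ref{lem.sing}. The module $\fp R_\fq$ defines a
line bundle on the punctured spectrum of the hypersurface ring $R_\fq$, and the
fourth power of this bundle is trivial. By Theorem \ref{thm.purity}, the bundle is
trivial. Since $\fp R_\fq$ is reflexive, it is free, a contradiction. Thus $\fp$ is
a graded projective $R$-module, so it is free.
\end{proof}

\subsection{Function skew fields}

Let $K_0=k(y_m/y_j)_{m,j}$ be the function field of $\PP^3$. The algebra
$Q_{\mathrm{gr}}(S)$ is obtained by inverting the nonzero homogeneous elements of
$P$. So, for any $j$, the skew field $D(S)$ is generated over $K_0$ by the elements
$x_ix_l/y_j$, and it is the even Clifford algebra of the quadratic form $M/y_j$
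over $K_0$. By Lemma \ref{lem.vol}, its center is
$$
K(S):=K_0(w/y_j^2),
$$
and $D(S)$ has dimension $4$ over $K(S)$.

\begin{theorem}\label{thm.ff}
Suppose that the point variety of $S$ is finite. The following are equivalent.
\begin{enumerate}
\item $K(S)$ is rational.
\item $K(S)$ is stably rational.
\item $\sigma$ has a fixed point.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2) is trivial.

(2) $\Rightarrow$ (3): Assume that $\sigma$ has no fixed point, so that
$\Sigma_1=\emptyset$. The class of $D(S)$ in $\Br K(S)$ is nonzero, because $D(S)$ is
a noncommutative division algebra. By Theorem \ref{thm.brnr}, it suffices to show
that this class is unramified.

Let $v$ be a valuation of $K(S)$, with valuation ring $\mathcal O$ and residue field
$\kappa$. Choose $j$ such that all $y_m/y_j$ lie in $\mathcal O$, and let
$\eta_m\in\kappa$ be their residues. Diagonalize $M/y_j$ over $\mathcal O$ as
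$\diag(a_0,\dots,a_3)$ with $v(a_0)\leq\dots\leq v(a_3)$. The even Clifford algebra
$D(S)\otimes_{K_0}K(S)$ of this form contains the quaternion algebra with
parameters $-a_0a_1$ and $-a_0a_2$. This quaternion algebra is simple of dimension
$4$, so the multiplication map $D(S)\otimes_{K_0}K(S)\to D(S)$ sends it
isomorphically onto $D(S)$. Thus
$$
[D(S)]=(-a_0a_1,-a_0a_2).
$$
Since $\Sigma_1=\emptyset$, we have $\rank M(\eta)\geq2$, so $a_0$ and $a_1$ are
units. If $a_2$ is a unit too, then the residue is trivial. Otherwise $\eta$ is a
$\kappa$-point of the finite set $\Sigma_2$, so all $\eta_m$ lie in $k$. Then the
nondegenerate part of $M(\eta)$ is a hyperbolic plane. Hence $-\bar a_0\bar a_1$ is
a square in $\kappa$, and the residue is again trivial.

(3) $\Rightarrow$ (1): Now $\Sigma_1\neq\emptyset$. After linear changes of the $x_i$
and of the $y_m$, we may assume that $f_0=u_0^2$. Then $\delta=y_0\delta_3+\delta_4$
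with $\delta_3,\delta_4\in k[y_1,y_2,y_3]$. Here $\delta_3$ is the determinant
attached to the restrictions of $f_1,f_2,f_3$ to the plane $u_0=0$. These three
conics have no common zero, so $\delta_3\neq0$. Therefore
$y_0=(w^2-\delta_4)/\delta_3$, and
$$
K(S)=k(y_2/y_1,\ y_3/y_1,\ w/y_1^2).
$$
This field has transcendence degree $3$, so it is rational.
\end{proof}

\section{Irrational Centers}

In this section, we fix $\beta,\gamma\in k\setminus\{0,1,-1\}$, and we let $S=C(F)$
be given by
$$
M=\begin{pmatrix}
y_0&y_1&y_2&y_3\\
y_1&y_0&\gamma y_3&\beta y_2\\
y_2&\gamma y_3&y_0&y_1\\
y_3&\beta y_2&y_1&y_0
\end{pmatrix}.
$$

\subsection{A family of Clifford algebras}

On each of the six coordinate lines of $\PP^3$, the matrix $M$ is block diagonal or
block antidiagonal after reordering the indices. The resulting restrictions of
$\delta$ are listed in Table \ref{tab.lines} of Section 5.

\begin{lemma}\label{lem.family}
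The sequence $F$ is base point free, $\Sigma_2$ is finite, and $\Sigma_1$ is empty.
\end{lemma}

\begin{proof}
A common zero $u\neq 0$ of $f_0,\dots,f_3$ satisfies $\sum u_i^2=0$ and
$$
u_0u_1=-u_2u_3,\qquad u_0u_2=-\beta u_1u_3,\qquad u_0u_3=-\gamma u_1u_2.
$$
If one coordinate vanishes, then the pairwise products of the other three vanish.
So exactly one coordinate is nonzero, which contradicts $\sum u_i^2=0$. If no
coordinate vanishes, then multiplying the three equations in pairs gives
$u_0^2=\beta\gamma u_1^2=\gamma u_2^2=\beta u_3^2$. Hence
$$
\sum_i u_i^2=\frac{(1+\beta)(1+\gamma)}{\beta\gamma}\,u_0^2\neq0,
$$
again a contradiction. Thus $F$ is base point free.

Put $m=y_1y_2y_3$. The principal $3\times3$ minors of $M$ are
\begin{align*}
\Delta_0&=y_0^3-y_0(y_1^2+\beta^2y_2^2+\gamma^2y_3^2)+2\beta\gamma m,\\
\Delta_1&=y_0^3-y_0(y_1^2+y_2^2+y_3^2)+2m,\\
\Delta_2&=y_0^3-y_0(y_1^2+\beta^2y_2^2+y_3^2)+2\beta m,\\
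\Delta_3&=y_0^3-y_0(y_1^2+y_2^2+\gamma^2y_3^2)+2\gamma m.
\end{align*}
Since $\Delta_0+\Delta_1-\Delta_2-\Delta_3=2(1-\beta)(1-\gamma)m$, we have $m=0$ on
$\Sigma_2$. The differences $\Delta_2-\Delta_1$ and $\Delta_3-\Delta_1$ then show that
$y_0y_2=y_0y_3=0$ on $\Sigma_2$. So every point of $\Sigma_2$ lies on a coordinate
line. By Table \ref{tab.lines}, $\delta$ has only finitely many zeros on these
lines, so $\Sigma_2$ is finite.

At a point of $\Sigma_1$, the principal $2\times2$ minors would give
$y_0^2=y_1^2=y_2^2=y_3^2=\beta^2y_2^2$. This forces all coordinates to vanish.
\end{proof}

\begin{example}\label{ex.ff}
By Lemma \ref{lem.family} and Theorem \ref{thm.points}, $S$ is a $4$-dimensional
quantum polynomial algebra whose point variety is finite, and $\sigma$ has no fixed
point. By Theorem \ref{thm.ff}, the center of $D(S)$ is not stably rational,
although $Z(S)=P$ is a polynomial algebra.
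\end{example}

\subsection{An unramified class}

Define graded automorphisms of $S$ by
\begin{align*}
s&:(x_0,x_1,x_2,x_3)\mapsto(x_0,-x_1,x_2,-x_3),\\
t&:(x_0,x_1,x_2,x_3)\mapsto(x_0,x_1,-x_2,-x_3),
\end{align*}
where each $y_i$ is multiplied by the same sign as $x_i$. The shape of $M$ shows
that the relations are preserved. Both $s$ and $t$ have determinant $1$ on $S_1$, so
they fix $w$ and $\delta$. We therefore have commuting involutions of $R$ given by
\begin{align*}
\iota&:(y_0,y_1,y_2,y_3,w)\mapsto(y_0,-y_1,y_2,-y_3,-w),\\
\tau&:(y_0,y_1,y_2,y_3,w)\mapsto(y_0,y_1,-y_2,-y_3,w).
\end{align*}
Note that $\tau$ is the restriction of $t$, whereas $\iota$ differs from the
restriction of $s$ by the sign on $w$. We put
$$
H:=\langle\iota,\tau\rangle\cong(\ZZ/2)^2,\qquad L:=\Frac R,\qquad
K:=L^H=\Frac(R^H).
$$
The group $H$ acts on $y_0,\dots,y_3$ through its four distinct characters. In
particular $L=K(y_1,y_2)$, and we may define
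$$
\xi:=(y_1^2,\,y_2^2)\in\Br K.
$$

\begin{proposition}\label{prop.nonzero}
The class $\xi$ is nonzero.
\end{proposition}

\begin{proof}
Suppose that $X^2=y_1^2Y^2+y_2^2Z^2$ has a nonzero solution in $K$. Then $Z\neq0$,
since $y_1\notin K$. Put
$$
f:=\frac{X+y_1Y}{y_2Z}\in L.
$$
We have $f\cdot\iota(f)=1$ and $\tau(f)=-f$. By Lemma \ref{lem.family} and Theorem
\ref{thm.ufd}, we can write $f=p/q$ with nonzero coprime $p,q\in R$. The pair
$(p,q)$ is unique up to a common factor in $R^\times=k^\times$. So there are
$\lambda,\mu\in k^\times$ such that
$$
\tau(p)=\lambda p,\quad \tau(q)=-\lambda q,\qquad
\iota(p)=\mu q,\quad \iota(q)=\mu p.
$$
It follows that $\iota\tau(p)=\lambda\mu q$ and $\tau\iota(p)=-\lambda\mu q$. This is
impossible, because $\iota$ and $\tau$ commute.
\end{proof}

\begin{proposition}\label{prop.unram}
The class $\xi$ is unramified.
\end{proposition}

\begin{proof}
Assume that $\partial_v\xi\neq1$ for some valuation $v$ of $K$. Choose a valuation
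$\tilde v$ of $L$ lying over $v$, and let $\kappa$ be its residue field.

The decomposition group of $\tilde v$ is all of $H$. Otherwise $K_v$ would contain
one of the three quadratic subfields of $L/K$, so one of $y_1^2$, $y_2^2$,
$y_1^2y_2^2$ would be a square in $K_v$. Since $(a,a)=(a,-1)=0$ for every $a$, the
class $\xi$ would split over $K_v$ in each case. Moreover, the inertia group of
$\tilde v$ is nontrivial. Otherwise $v(y_1^2)$ and $v(y_2^2)$ would be even, and
$\partial_v\xi$ would be trivial. Thus $H$ acts on $\kappa$, and some $g\neq1$ in $H$
acts trivially on $\kappa$.

Choose $j$ for which $\tilde v(y_j)$ is minimal. Then all $y_m/y_j$ are integral at
$\tilde v$, and so is $w/y_j^2$, whose square is $\delta/y_j^4$. Let
$\eta_m,\omega\in\kappa$ be their residues, so that
$$
\eta_j=1,\qquad \omega^2=\delta(\eta).
$$
There is exactly one index $i\neq j$ such that $g$ fixes $y_i/y_j$. For the remaining
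two indices $m$, we have $\eta_m=g(\eta_m)=-\eta_m$, so $\eta_m=0$. Hence $\eta$ lies
on the line with coordinates $y_i,y_j$, which is one of the two lines listed for $g$
in Table \ref{tab.lines}.

We claim that $\omega=0$. The elements $\iota$ and $\iota\tau$ both send $\omega$ to
$-\omega$, so the claim holds if $g\neq\tau$. If $g=\tau$, then Table \ref{tab.lines}
gives $\omega^2=\theta^2$, where
$$
\theta=\eta_0^2-\eta_1^2\qquad\text{or}\qquad\theta=\beta\eta_2^2-\gamma\eta_3^2.
$$
Thus $\omega=\pm\theta$ is fixed by $\iota$, and again $\omega=0$.

It follows that $\delta(\eta)=0$. By Table \ref{tab.lines}, the restriction of
$\delta$ to our line has nonzero coefficients at $y_i^4$ and $y_j^4$. So $\eta_i$ is a
root of a polynomial over $k$ with nonzero constant term, and $\eta_i\in k^\times$.
But $y_i$ and $y_j$ have different characters, so some element of $H$ sends $\eta_i$
to $-\eta_i$. This is a contradiction, since $H$ fixes $k$.
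\end{proof}

Together with Theorem \ref{thm.brnr}, the two propositions give the following.

\begin{corollary}\label{cor.K}
We have $\Brnr(K)\neq0$. In particular, $K$ is not stably rational.
\end{corollary}

\subsection{The center}

Since $s$ and $t$ commute, $t$ is also an automorphism of the Zhang twist $S^s$. We
define
$$
A:=S^s[z;t].
$$
Explicitly, $A$ is the vector space $S[z]$ with the product
\begin{equation}\label{eq.prod}
(az^e)*(bz^{e'})=a\,s^dt^e(b)\,z^{e+e'}\qquad(a\in S_d,\ b\in S).
\end{equation}
It is a domain, and it is graded by the pairs $(d,e)$.

\begin{proposition}\label{prop.center}
We have $Z(A)=R^H[z^2]$, with its usual product.
\end{proposition}

\begin{proof}
Since $s$ and $t$ fix $w$, we have
\begin{equation}\label{eq.RH}
R^H=\{a\in P\mid t(a)=a,\ s(a)=a\}\oplus\{a\in Pw\mid t(a)=a,\ s(a)=-a\}.
\end{equation}
The map $s$ extends to an automorphism of $A$ which fixes $z$ and preserves the
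bigrading. So $Z(A)$ is spanned by central elements of the form $c=az^e$, where
$0\neq a\in S_d$ and $s(a)=\varepsilon a$ with $\varepsilon=\pm1$. We determine when
an element $c$ of this form is central.

As $y_m$ has degree $2$ and is central in $S$, formula \eqref{eq.prod} gives
$$
c*y_m=a\,s^dt^e(y_m)z^e,\qquad y_m*c=a\,y_mz^e.
$$
Hence $s^dt^e$ fixes every $y_m$ if $c$ is central. This happens only when $d$ and
$e$ are both even. For even $d$ and $e$, we have
$$
c*z=az^{e+1},\quad z*c=t(a)z^{e+1},\qquad
c*x_i=ax_iz^e,\quad x_i*c=\varepsilon x_iaz^e.
$$
The elements $x_0,\dots,x_3,z$ generate $A$. So $c$ is central if and only if
$t(a)=a$ and $ax_i=\varepsilon x_ia$ for all $i$. By Lemma \ref{lem.vol} (2) and
\eqref{eq.RH}, this means exactly that $a\in R^H$. Finally, \eqref{eq.prod} is the
usual product whenever $d$ and $e$ are even.
\end{proof}

\begin{theorem}\label{thm.main}
The algebra $A$ is a $5$-dimensional quantum polynomial algebra with defining
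relations \eqref{eq.rel}. It is finite over its center, and
$\Brnr(\Frac Z(A))\neq0$. Consequently, neither $\Spec Z(A)$ nor $\Proj Z(A)$ is
stably rational.
\end{theorem}

\begin{proof}
By Lemma \ref{lem.family}, Theorem \ref{thm.reg} and Lemma \ref{lem.twist}, $A$ is a
$5$-dimensional quantum polynomial algebra. In $S$, we have
\begin{gather*}
x_0^2=x_1^2=x_2^2=x_3^2,\qquad x_1x_3+x_3x_1=\beta(x_0x_2+x_2x_0),\\
x_2x_3+x_3x_2=x_0x_1+x_1x_0,\qquad x_1x_2+x_2x_1=\gamma(x_0x_3+x_3x_0).
\end{gather*}
Substituting $x_ix_j=(-1)^jx_i*x_j$ and adding the relations $z*x_i=t(x_i)*z$, we
obtain \eqref{eq.rel}. These are $10=\binom52$ linearly independent quadratic
relations, so they define $A$.

The center contains $k[y_0^2,\dots,y_3^2,z^2]$, which acts on $A=S[z]$ by the usual
multiplication. So $A$ is finite over its center. By Proposition
\ref{prop.center}, we have $\Frac Z(A)=K(z^2)$. The remaining assertions follow from
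Corollary \ref{cor.K} and Theorem \ref{thm.brnr}.
\end{proof}

\begin{corollary}\label{cor.alln}
For every $n\geq5$, there is an $n$-dimensional quantum polynomial algebra which is
finite over its center and whose center is not stably rational. For $n\geq6$, there
is such an algebra which is Calabi-Yau.
\end{corollary}

\begin{proof}
For the first assertion, take $A_{(n)}:=A[z_1,\dots,z_{n-5}]$ with central variables
$z_i$. Its center is $Z(A)[z_1,\dots,z_{n-5}]$.

For $n\geq6$, put $B:=A_{(n-1)}$, and let $\nu$ be its Nakayama automorphism. Since
$B$ is Koszul, the $n$-dimensional quantum polynomial algebra $B':=B[u;\nu]$ is
Calabi-Yau \cite{HVZ}. The automorphism $\nu$ fixes $Z(B)$ pointwise
\cite[Proposition 4.4]{BZ}. By the Skolem-Noether theorem, it is conjugation by a
unit $q$ of the division algebra $Q:=B\otimes_{Z(B)}\Frac Z(B)$. So the central
localization $Q[u;\nu]$ of $B'$ is a polynomial ring over $Q$ in the central variable
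$q^{-1}u$. In particular, $B'$ satisfies a polynomial identity. A noetherian connected
graded PI algebra of finite global dimension is finite over its center \cite{SZ}, so
this applies to $B'$. Finally,
$$
\Frac Z(B')=(\Frac Z(B))(q^{-1}u)
$$
is purely transcendental over $K$, so it is not stably rational.
\end{proof}

\begin{remark}
The variable $z$ is needed in our argument. The proof of Proposition
\ref{prop.center} also shows that $Z(S^s)=R^{\langle\iota\rangle}$, and $\xi$ splits
over the fraction field of this ring, since it contains $y_2$. We do not know whether
the center of the $4$-dimensional algebra $S^s$ is stably rational.
\end{remark}

\section{Appendix: Table}

Each element $g\neq1$ of $H$ fixes exactly two lines of $\PP^3$ pointwise. They are
coordinate lines, and the table names each of them by the two coordinates which do
not vanish identically on it.

\begin{table}[ht]
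\caption{Restrictions of $\delta$ to the coordinate lines.}\label{tab.lines}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}\hline
$g$ & $g(w)$ & Line fixed by $g$ & Restriction of $\delta$\\ \hline\hline
$\tau$ & $w$ & $(y_0,y_1)$ & $(y_0^2-y_1^2)^2$\\
 & & $(y_2,y_3)$ & $(\beta y_2^2-\gamma y_3^2)^2$\\ \hline
$\iota$ & $-w$ & $(y_0,y_2)$ & $(y_0^2-y_2^2)(y_0^2-\beta^2y_2^2)$\\
 & & $(y_1,y_3)$ & $(y_1^2-\gamma y_3^2)^2$\\ \hline
$\iota\tau$ & $-w$ & $(y_0,y_3)$ & $(y_0^2-y_3^2)(y_0^2-\gamma^2y_3^2)$\\
 & & $(y_1,y_2)$ & $(y_1^2-\beta y_2^2)^2$\\ \hline
\end{tabular}
\end{table}

\end{document}
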